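\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dQ}{d_{\partial Q}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Porous media equations with nonlinear gradient noise:\\ signed data and noise acting on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirichlet problem for porous media and fast diffusion equations with nonlinear conservative rough noise is pathwise well posed for every exponent $m\in(0,\infty)$, every signed datum in $L^1$ and every bounded Lipschitz domain. The noise coefficient need not degenerate at the boundary. Solutions satisfy an $L^1$ comparison principle, depend continuously on the rough path and generate a random dynamical system. The only structural hypothesis on the noise is that zero is a solution, and an example shows that it cannot be omitted.
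\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu=\Delta\Phi(u)+\nabla\cdot(A(x,u)\circ dz_t)&\text{in }Q\times(0,\infty),\\
u=0&\text{on }\partial Q\times(0,\infty),\\
u=u_0&\text{on }Q\times\{0\},
\end{cases}
\end{equation}
where $Q\subset\R^d$ is a bounded Lipschitz domain, $z$ is an $n$-dimensional $\alpha$-H\"older geometric rough path, and $A:\R^d\times\R\to\R^{d\times n}$ is regular. The model nonlinearity is $\Phi(u)=|u|^{m-1}u$ with $m\in(0,\infty)$. Such equations appear in mean field limits with common noise and in fluctuating hydrodynamics; see \cite[Section 1.1]{FG}.

We prove existence, uniqueness and $L^1$ comparison for all $u_0\in L^1(Q)$ (Theorems \ref{t:uniq} and \ref{t:ex}), together with continuity in the noise, locally uniformly in time (Theorem \ref{t:cont}).

The closest earlier work is that of Clini \cite{Cl}, who adapted the periodic theory of Fehrman and Gess \cite{FG} to smooth domains, for power nonlinearities and $L^2$ data. His uniqueness theorem has two restrictions. First, the data must be nonnegative unless $m=1$ or $m>2$, as they must in \cite{FG}. Second, the coefficient must satisfy
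\begin{equation}\label{clini}
\partial_\xi A=D_x\partial_\xi A=0\quad\text{on }\partial Q\times\R,
\end{equation}
which excludes even the transport noise $\partial_xu\circ dz_t$. We remove both restrictions and ask no more regularity of $A$. Our class of solutions contains that of \cite{Cl} (Proposition \ref{p:clini}), and the proof also removes the sign restriction on the torus (Remark \ref{r:torus}).

For Brownian noise there are probabilistic theories, which need less regularity of $A$ but use It\^o calculus. Dareiotis and Gess \cite{DG} treat $m>1$ on the torus. Du, Liu and Wang \cite{DLW} solve the Dirichlet problem without \eqref{clini}, for $m>1$, smooth domains and nonnegative data, with an $L^1$ estimate in expectation. Nonnegative solutions with square root coefficients are treated in \cite{FG2,Po}. On the pathwise side, \cite{HN} includes a linear Dirichlet problem, and \cite{LPW} treats nonnegative solutions of a hypoelliptic equation in the whole space. We know of no earlier result for general rough paths that removes either restriction of \cite{Cl} from \eqref{eq}.

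\subsection{Structure of the paper}
Section \ref{s:main} lists the hypotheses and results, and Section \ref{s:def} defines solutions. Uniqueness is proved in Section \ref{s:uniq}. Section \ref{s:ex} contains existence, stability and the counterexample. The estimates on characteristics are in Appendix \ref{s:app}.

\subsection{Overview of the methods}
We use the kinetic formulation of Chen and Perthame \cite{CP}, with test functions transported by the characteristics as in \cite{LPS,GS}. As in \cite{FG}, we double the variables on short time intervals and remove the regularization before refining the partition.

\emph{The sign.} In \cite{FG,Cl} the velocity $\xi$ is regularized at the same scale $\eps$ as $x$. For small $m$ the resulting error is controlled by the moment $\int|\xi|^{-1}dq$ of the parabolic defect measure, which can be infinite for signed solutions. Under Dirichlet conditions it can be infinite for nonnegative solutions too, contrary to \cite[Proposition 4.9]{Cl}: the caloric function $u=e^{-t}\sin x$ on $(0,\pi)$ has $\iint u_x^2/u=\infty$. We do not use this moment.

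A uniformly smaller scale in $\xi$ is not available, because the characteristics shear $x$ into $\xi$. However, the shear vanishes at $\xi=0$. Our main idea is to regularize in the variable $\theta=\arsinh(\xi/\kappa)$, and to let $\kappa\to0$ first. In this variable the flow is close to the identity uniformly in $\kappa$, and $\log\Phi'$ is Lipschitz outside a layer of width $\kappa$.

\emph{The boundary.} We let the characteristics cross $\partial Q$, and require only that test functions avoid $(\R^d\setminus Q)\times\{0\}$. This is a kinetic form of Carrillo's formulation of the Dirichlet condition \cite{Ca}. From \cite{Ca} we also take the idea, used in \cite{DLW} as well, of shifting the mollifier near the boundary, in opposite directions for the two signs. The new point is that the shift survives the rough transport. The flow moves each point by much more than $\eps$, but it changes the relative position of two points at distance $\eps$ by only a small fraction of $\eps$.

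\section{Preliminaries and main results}\label{s:main}

\subsection{Hypotheses and notations}
Throughout, $Q$ is a bounded Lipschitz domain and $\dQ$ is the distance to $\partial Q$. Functions on $Q$ are extended by zero. For some $\alpha\in(0,1)$, the signal $z$ is an $\alpha$-H\"older geometric rough path on each $[0,T]$. We write $z^j\to z$ for convergence in the $\alpha$-H\"older rough path metric on each $[0,T]$.

We assume that $\Phi\in C(\R)\cap C^2(\R\setminus\{0\})$, that $\Phi(0)=0$, and that $a:=\Phi'$ satisfies
\begin{equation}\label{HPhi}
a(\xi)>0,\qquad|\xi a'(\xi)|\le\Lambda a(\xi)\qquad(\xi\ne0)
\end{equation}
for some $\Lambda$. This covers $|\xi|^{m-1}\xi$ for every $m>0$, and allows different exponents for the two signs. It implies that $a\in L^1_{\rm loc}(\R)$, that $a$ is doubling (its values at $\xi$ and $\lambda\xi$ are comparable for $\lambda\in[\frac12,2]$), and that $|\xi|a(\xi)\le C|\Phi(\xi)|$. We set
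\[
\sigma=\sqrt a,\qquad S(\xi)=\int_0^\xi\sigma,\qquad u_L=\max\{-L,\min\{u,L\}\}.
\]

As in \cite{FG,Cl}, we assume that for some $\gamma>1/\alpha$
\begin{gather}
D_xA,\ \partial_\xi A\in C_b^{\gamma+2}(\R^d\times\R),\label{HA}\\
\nabla_x\cdot A(x,0)=0\quad\text{for }x\in Q.\label{H0}
\end{gather}
Condition \eqref{H0} says that $u=0$ solves the equation. Subtracting $A(x,0)$ from $A$ then leaves \eqref{eq} unchanged, so we assume that $A(\cdot,0)=0$ on $\R^d$.

\subsection{Main results}
Solutions are understood in the sense of Definition \ref{d:sol}. Hypotheses \eqref{HPhi}--\eqref{H0} are in force, except in Proposition \ref{p:sharp}.

\begin{theorem}\label{t:uniq}
Every pathwise kinetic solution has a representative in $C([0,\infty);L^1(Q))$. Two solutions $u,v$ with data $u_0,v_0\in L^1(Q)$ satisfy
\[
\|(u(t)-v(t))_+\|_{L^1(Q)}\le\|(u_0-v_0)_+\|_{L^1(Q)}\qquad\text{for all }t\ge0.
\]
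In particular, solutions are unique, and the solution map is an order preserving $L^1$ contraction.
\end{theorem}

\begin{theorem}\label{t:ex}
For every $u_0\in L^1(Q)$ there is a pathwise kinetic solution of \eqref{eq}.
\end{theorem}

\begin{theorem}\label{t:cont}
If $z^j\to z$ and $u_0^j\to u_0$ in $L^1(Q)$, the corresponding solutions converge in $C([0,T];L^1(Q))$ for every $T$.
\end{theorem}

The proof also shows that the solution is the limit of weak solutions of uniformly parabolic equations with smooth signals. Hence it depends only on the restriction of $A$ to $Q\times\R$.

\begin{corollary}\label{c:rds}
The solution map $\mathcal S_t(u_0,z)=u(t)$ satisfies $\mathcal S_{s+t}(u_0,z)=\mathcal S_t(\mathcal S_s(u_0,z),z_{s+\cdot})$. Suppose that $z(\omega)$ is a random geometric rough path over a measure preserving flow $(\vartheta_s)$, and that $z(\vartheta_s\omega)$ has the increments of $z_{s+\cdot}(\omega)$. Then \eqref{eq} generates a continuous, order preserving random dynamical system on $L^1(Q)$.
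\end{corollary}

Without \eqref{H0}, the limit of smooth approximations can have infinite energy, even when \eqref{clini} holds.

\begin{proposition}\label{p:sharp}
Let $Q=(0,\pi)$, $\Phi(\xi)=\xi$, $A(x,\xi)=x$, $u_0=0$ and $\alpha<1/4$. There is an $\alpha$-H\"older geometric rough path $z$ with the following property. For any smooth $z^j\to z$, the solutions of \eqref{eq} driven by $z^j$ converge locally uniformly to a function that is bounded on $Q\times[0,2\pi]$ and is not in $L^2(0,2\pi;H_0^1(Q))$.
\end{proposition}

This example uses the failure of \eqref{H0} up to the boundary. We do not know whether it would suffice to assume \eqref{H0} near $\partial Q$.

\begin{remark}\label{r:torus}
Theorems \ref{t:uniq}--\ref{t:cont} hold on the torus, with $H^1$ in place of $H^1_0$ and all test functions admissible. Only two changes are needed. In Section \ref{s:uniq} one uses the interior kernel alone, with $\varphi_0=1$. Inequality \eqref{poinc} holds for $k$ large in terms of $\|u\|_{L^\infty_tL^1_x}$, because the truncation used to prove it then vanishes on half of the torus. Thus the uniqueness theorem of \cite{FG} holds for signed data and all $m>0$.
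\end{remark}

\section{Definition and motivation of pathwise kinetic solutions}\label{s:def}

Write $X=(x,\xi)\in\R^{d+1}$ and $V=(-\partial_\xi A,\nabla_x\cdot A)$. The columns of $V$ are divergence free and tangent to $\{\xi=0\}$. Let $\Psi_{s,t}=(Y_{s,t},\Pi_{s,t})$ be the inverse of the flow of $dX=V(X)\circ dz$ from time $s$ to time $t$. It preserves Lebesgue measure and the sign of $\xi$, and $\Psi_{s,t}=\Psi_{s,r}\circ\Psi_{r,t}$ (see Appendix \ref{s:app}). Put
\[
\rho_{s,t}=\rho\circ\Psi_{s,t},\qquad\Gamma=(\R^d\setminus Q)\times\{0\}.
\]
We call $\rho\in C_c^2(\R^{d+1})$ \emph{admissible on $[s,t]$} if the support of $\rho_{s,r}$ is disjoint from $\Gamma$ for all $r\in[s,t]$. Functions supported in $\{\xi\ne0\}$ are always admissible. Functions supported in $Q\times\R$ are admissible on short intervals.

The kinetic function of $u$ is $\chi_t=\1_{\{0<\xi<u(x,t)\}}-\1_{\{u(x,t)<\xi<0\}}$. The equation will be encoded in the identity
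\begin{equation}\label{kin}
\int\chi_t\rho_{s,t}\,dX-\int\chi_s\rho\,dX=\int_s^t\!\!\int a(\xi)\chi_r\Delta_x\rho_{s,r}\,dX\,dr-\int_{[s,t)\times\R^{d+1}}\partial_\xi\rho_{s,r}\,d\mu(r,X).
\end{equation}

\begin{proposition}\label{p:smooth}
Suppose instead of \eqref{HPhi} that $a$ is continuous and lies between two positive constants. Let $z$ be smooth and $u_0\in L^2(Q)$. Then \eqref{eq} has a weak solution $u\in L^2_{\rm loc}([0,\infty);H^1_0)\cap H^1_{\rm loc}([0,\infty);H^{-1})$. It satisfies \eqref{kin} for all $s<t$ and all admissible $\rho$, with $\mu=\delta_0(\xi-u)a(u)|\nabla u|^2$.
\end{proposition}

\begin{proof}
Since $|A(x,\xi)|\le C|\xi|$, existence is classical: freeze $u$ in $a$ and $A$, and apply the energy estimate, the Aubin--Lions lemma and Schauder's theorem. The function $\psi=\rho_{s,r}$ vanishes near $\Gamma$, so $\psi(\cdot,u)\in H_0^1(Q)$, and
\[
\frac d{dr}\int\chi\psi=\int\chi\,\partial_r\psi+\langle\partial_ru,\psi(\cdot,u)\rangle .
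\]
We have $\int F(x,u)\nabla u\,dx=-\int\chi\nabla_xF$, and $\int F(x,u)\,dx=\int\chi\,\partial_\xi F$ if $F(\cdot,0)=0$. By these identities the diffusion produces the right side of \eqref{kin}. The noise produces $\int\chi\operatorname{div}_X(\psi V\dot z)=-\int\chi\,\partial_r\psi$.
\end{proof}

For a measure $\mu$ and a time interval $I$, we write $\mu(I;k\le|\xi|\le2k)$ for the mass of the set where $t\in I$ and $k\le|\xi|\le 2k$, and similarly for other conditions.

\begin{definition}\label{d:sol}
A \emph{pathwise kinetic solution} with datum $u_0\in L^1(Q)$ is a function $u\in L^\infty_{\rm loc}([0,\infty);L^1(Q))$, with $u(0)=u_0$, having the following properties.
\begin{itemize}
\item[(i)] For all $L,T>0$, $S(u_L)\in L^2(0,T;H_0^1(Q))$. We set $\nabla S(u)=\nabla S(u_L)$ on $\{|u|<L\}$, and $q=\delta_0(\xi-u)|\nabla S(u)|^2$.
\item[(ii)] There are a Radon measure $\mu\ge q$ on $[0,\infty)\times\bar Q\times\R$ and a null set $\mathcal N\subset(0,\infty)$ such that \eqref{kin} holds for all $s<t$ outside $\mathcal N$ and all $\rho$ admissible on $[s,t]$.
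\item[(iii)] For all $T>0$, $k^{-1}\mu([0,T];k\le|\xi|\le2k)\to0$ as $k\to\infty$.
\end{itemize}
\end{definition}

If $\psi$ and $\nabla_x\psi$ are continuous and compactly supported in $\R^{d+1}$, then for a.e.\ $t$
\begin{equation}\label{ibp}
\int\chi\,\sigma\nabla_x\psi\,dX=-\int\psi(x,u)\nabla S(u)\,dx .
\end{equation}
Indeed, $\int_0^u\sigma\psi\,d\xi$ is a $C^1$ function of $x$ and of $S(u_L)\in H^1(\R^d)$ for large $L$, and its gradient has integral zero.

As in \cite{DV}, it is convenient to work with one-sided weak limits in time.

\begin{lemma}\label{l:rep}
The weak-$*$ limits $\chi_{t\pm}$ in $L^\infty(\R^{d+1})$, taken along times outside $\mathcal N$, exist at every $t$. Redefine $\chi_t:=\chi_{t-}$ for $t>0$. This changes nothing outside $\mathcal N$, and \eqref{kin} then holds for all $0\le s<t$.
\end{lemma}

\begin{proof}
For $\rho\in C_c^\infty(\{\xi\ne0\})$, identity \eqref{kin} shows that $\int\chi_t\rho_{0,t}$ agrees outside $\mathcal N$ with a left continuous function of locally bounded variation. Such $\rho$ are dense in $L^1$, and the flow is continuous and preserves measure. This gives the first two claims. For the last, apply \eqref{kin} to $\rho\circ\Psi_{s',s}^{-1}$ on $[s',t']$, and let $s'\uparrow s$ and $t'\uparrow t$ outside $\mathcal N$ (with $s'=0$ if $s=0$). By compactness, this test function is admissible when $s'$ is close to $s$.
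\end{proof}

In \cite[Definition 3.4]{Cl} one has $\Phi(\xi)=|\xi|^{m-1}\xi$ and $S(u)\in L^2(0,T;H^1_0)$. The measure $\mu\ge q$ is finite on $[0,T]\times Q\times\R$, and \eqref{kin} is required only for $\rho\in C_c^\infty(Q\times\R)$.

\begin{proposition}\label{p:clini}
If $\partial_\xi A=0$ on $\partial Q\times\R$, every solution in the sense of \cite{Cl} is a solution in the sense of Definition \ref{d:sol}.
\end{proposition}

\begin{proof}
By a partition of unity and mollification, it suffices to prove \eqref{kin} for smooth $\rho$ supported in $\{\xi\ne0\}$. Since $Y(x,\xi)=x$ on $\partial Q\times\R$, we have $\dQ(x)\le C\dQ(Y)$ and $|\partial_\xi Y|\le C\dQ(x)$. Take $\varphi_\delta\in C_c^\infty(Q;[0,1])$ equal to $1$ where $\dQ\ge\delta$, with $|\nabla\varphi_\delta|\le C/\delta$. Test with $\rho\varphi_\delta$ and apply \eqref{ibp} to the diffusion term. On the support of $\rho_{s,r}$ we have $\sigma\le C|S|$. So the terms containing $\nabla\varphi_\delta$ are bounded by
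\[
C\int_s^t\!\!\int_{\{\dQ\le C\delta\}}\frac{|S(u)|}{\dQ}|\nabla S(u)|\,dx\,dr+C\mu([s,t];0<\dQ\le C\delta).
\]
By Hardy's inequality and dominated convergence, this tends to zero with $\delta$.
\end{proof}

\section{Uniqueness of pathwise kinetic solutions}\label{s:uniq}

The proof uses the a priori estimates of Proposition \ref{p:apriori}, which are proved independently at the end of this section. It also uses the following consequence of Poincar\'e's inequality. For $k\ge8$ and any bounded time interval $I$,
\begin{equation}\label{poinc}
a(\pm k)\operatorname{meas}\{(x,t)\in Q\times I:\pm u\ge k/4\}\le Ck^{-2}\mu(I;k/8\le|\xi|\le k/4).
\end{equation}
For the plus sign, apply Poincar\'e's inequality to $(S(u_{k/4})-S(k/8))_+\in H_0^1(Q)$. By doubling, this function is at least $ck\sigma(k)$ on $\{u\ge k/4\}$. The minus sign is symmetric.

\begin{proof}[\textbf{Proof of Theorem \ref{t:uniq}}]\hfill

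\smallskip\noindent\textbf{Step 0: Set up.}
Let $u,v$ have measures $\mu,\nu$ and kinetic functions $\chi^u,\chi^v$, normalized as in Lemma \ref{l:rep}. Mass on $\Gamma$ plays no role in \eqref{kin}. So, by Proposition \ref{p:apriori}(iv), we may assume that $\mu$ and $\nu$ do not charge $\{\xi=0\}$. Put
\[
f_t=\chi^u_t+\1_{\{\xi<0\}},\qquad g_t=\1_{\{\xi>0\}}-\chi^v_t .
\]
At time zero and at almost every other time, $f=\1_{\{\xi<u\}}$ and $g=\1_{\{\xi>v\}}$. The following properties pass to weak limits, so they hold at all times and for right limits. The functions $f,g$ take values in $[0,1]$, $f$ is nonincreasing in $\xi$, $g$ is nondecreasing in $\xi$, and
\begin{equation}\label{outside}
f=\1_{\{\xi<0\}},\quad g=\1_{\{\xi>0\}}\qquad\text{for }x\notin Q .
\end{equation}
Also $fg\le|\chi^u|+|\chi^v|$. We fix an arbitrary $T>0$ and prove
\begin{equation}\label{goal}
\int f_Tg_T\,dX\le\int f_0g_0\,dX=\|(u_0-v_0)_+\|_{L^1(Q)}.
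\end{equation}

There are five parameters. We shall let $\kappa\to0$, $\eps\to0$, $h\to0$, $\delta\to0$ and $R\to\infty$, in this order. Constants $C$ depend on none of them, and constants $C_*$ depend only on $\delta$ and $R$. The symbol $o_\kappa(1)$ refers to $\kappa\to0$ with the others fixed. Let $\tau=\tau(h)$ be as in \eqref{tau}. We take $\tau$ and $\eps$ small in terms of $\delta$ and $R$.

\emph{The velocity variable.} Define
\[
w(\xi)=\sqrt{\xi^2+\kappa^2},\qquad\theta(\xi)=\arsinh(\xi/\kappa),\qquad\omega(\xi)=1+\kappa^2w^{-3}.
\]
Thus $w=\kappa\cosh\theta$ and $\partial_\theta=w\partial_\xi$. For a time interval $I$ put
\[
\mathfrak m(I)=|I|+\int_{\{r\in I,\ |\xi|\le8R\}}(\omega+a)\,d(\mu+\nu).
\]
Decompose dyadically in $|\xi|$, and use Proposition \ref{p:apriori}(ii) and doubling. This gives
\begin{equation}\label{mass}
\mathfrak m([0,T])\le C+C\int_{-16R}^{16R}(\omega+a)\,d\xi\le C_*,
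\end{equation}
uniformly in $\kappa$. By the same proposition, the measures
\[
\lambda_\kappa(E)=\kappa^{-1}(\mu+\nu)([0,T];x\in E,\ |\theta(\xi)|\le3)
\]
on $\bar Q$ have bounded mass. We let $\kappa\to0$ along a fixed sequence for which $\lambda_\kappa$ converges weakly to a finite measure $\lambda$.

\emph{The cutoffs.} Take $\zeta\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and put $Z_r=\zeta(\Pi_{0,r}/R)$. Then $Z_r=Z_s\circ\Psi_{s,r}$. Since $\Pi_{0,r}-\xi$ is bounded in $C^3_b$, for large $R$ the function $Z_r$ is supported in $\{|\xi|\le3R\}$, and
\begin{equation}\label{Z}
|\partial_\xi Z_r|+|\Delta_xZ_r|\le CR^{-1}\1_{\{R/2\le|\xi|\le3R\}}.
\end{equation}

Since $Q$ is Lipschitz, there are $r_0>0$, $c_0\in(0,\frac16)$, finitely many balls $B(x_i,r_0)$ covering $\partial Q$, and vectors $e_i$ of length $\frac12$, such that
\begin{equation}\label{cone}
B(x+\eps e_i,3c_0\eps)\subset Q\qquad\text{for }x\in\bar Q\cap B(x_i,2r_0),\ 0<\eps<r_0 .
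\end{equation}
Choose smooth functions $\varphi_0,\varphi_i$ with values in $[0,1]$, whose sum is $1$ near $\bar Q$. We take $\varphi_0$ supported in $Q\cap\{\dQ>\delta/2\}$, and $\varphi_i$ supported in $B(x_i,r_0)\cap\{\dQ<2\delta\}$. Let $b$ be smooth and nondecreasing, with $b=0$ on $(-\infty,1]$ and $b=1$ on $[2,\infty)$.

\smallskip\noindent\textbf{Step 1: The doubled equation.}
Fix $[s,t]\subset[0,T]$ with $t-s\le h$. A bar denotes evaluation at a second point $\bar X=(\bar x,\bar\xi)$. We use kernels
\[
K(X,\bar X)=\phi(X)\,\bar w^{-1}\varrho_\eps(\bar x-x,\bar\theta-\theta),\qquad\varrho_\eps=\eps^{-d-1}\varrho(\cdot/\eps),
\]
where $\varrho$ is a fixed smooth probability density supported in the unit ball of $\R^{d+1}$. There is one interior kernel, and there are two boundary kernels for each $i$:
\begin{itemize}
\item the interior kernel has $\phi=\varphi_0(x)Z_s$;
\item the kernel $(i,\pm)$ has $\phi=\varphi_i(x)b(\pm\theta)Z_s$, and $\varrho$ is supported in $B((\pm e_i,0),c_0)$.
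\end{itemize}
For $r\in[s,t]$ write $\Psi_{s,r}=(Y,\Pi)$, and put $\Theta=\theta(\Pi)$, $G=(Y,\Theta)$ and $J=w(\xi)/w(\Pi)$. The transported kernel is
\[
K_r=K(\Psi_{s,r}X,\Psi_{s,r}\bar X)=\phi_r(X)P_r(X,\bar X),\qquad\phi_r=\phi\circ\Psi_{s,r},\qquad P_r=\frac{\bar J}{\bar w}\,\varrho_\eps(\bar G-G).
\]
Because the flow preserves measure,
\begin{equation}\label{marg}
\int P_r\,d\bar X=1 .
\end{equation}

On the support of $K_r$ we have $|\xi|\le3R$ and $w(\bar\Pi)\le e^\eps w(\Pi)$, so $|\bar\xi|\le8R$ by \eqref{near}. Lemma \ref{l:coord} therefore applies on the segment from $(x,\theta)$ to $(\bar x,\bar\theta)$, and shows that its length is at most $2\eps$. Hence $P_r\le CH$ on this support, where
\[
H(X,\bar X)=\eps^{-d-1}w^{-1}\1_{\{x\in Q',\ |\xi|\le3R,\ |(\bar x-x,\bar\theta-\theta)|\le2\eps\}}
\]
and $Q'$ is a fixed bounded neighbourhood of $\bar Q$. Both marginals of $H$ are bounded by $C$. On the support of $H$, each of $w$, $\omega$ and $\cosh\theta$ has comparable values along the segment.

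Each $K$ is supported in $U\times U$, for an open set $U$ such that all functions in $C_c^2(U)$ are admissible on $[s,t]$. For the boundary kernels take $U=\{\xi\ne0\}$. For the interior kernel take $U=(Q\cap\{\dQ>\delta/4\})\times\R$.

The function $f$ satisfies \eqref{kin}, and $g$ satisfies it with $-\nu$ in place of $\mu$. Apply the product rule for left continuous functions of bounded variation to tensor products of test functions. Then approximate $K$ in $C^2$ by sums of such products. We obtain
\begin{equation}\label{double}
\iint f_r\bar g_rK_r\,dX\,d\bar X\Big|_{r=s}^{r=t}=I_{\rm def}+I_{\rm dif},
\end{equation}
where
\begin{align*}
I_{\rm def}&=-\int_{[s,t)}\!\int\bar g_{r+}\,\partial_\xi K_r\,d\bar X\,d\mu(r,X)+\int_{[s,t)}\!\int f_r\,\partial_{\bar\xi}K_r\,dX\,d\nu(r,\bar X),\\
I_{\rm dif}&=\int_s^t\!\!\iint f_r\bar g_r\,(a\Delta_x+\bar a\Delta_{\bar x})K_r\,dX\,d\bar X\,dr .
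\end{align*}

\smallskip\noindent\textbf{Step 2: The defect measures.}
Let $\partial^+=\partial_\theta+\partial_{\bar\theta}$. Since $\partial_\theta w=w\tanh\theta$, direct computation gives
\begin{align*}
\mathcal R&:=\partial_\xi K_r+\partial_{\bar\xi}\Big(\frac{\bar w}wK_r\Big)=\frac1{w\bar w}\,\partial^+\big(\phi_r\bar J\varrho_\eps(\bar G-G)\big),\\
\mathcal R'&:=\partial_{\bar\xi}K_r+\partial_\xi\Big(\frac w{\bar w}K_r\Big)=\frac w{\bar w}\mathcal R+\frac{\tanh\theta-\tanh\bar\theta}{\bar w}K_r .
\end{align*}
By \eqref{coord2} and the mean value theorem,
\[
|\partial^+\bar J|+\eps^{-1}|\partial^+(\bar G-G)|\le C_*\tau w\omega .
\]
Hence $|\mathcal R-(\partial_\xi\phi_r)P_r|\le C_*\tau\omega H$. Moreover $|\tanh\theta-\tanh\bar\theta|\le C\eps\kappa^2w^{-2}$.

In $\partial_\xi\phi_r$, the derivative of $\varphi_0(Y)$ or $\varphi_i(Y)$ is bounded by $C_*\tau$, and that of $Z_r$ is bounded by \eqref{Z}. The remaining term is
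\[
B=\varphi_i(Y)Z_r\,\partial_\xi[b(\pm\Theta)]
\]
for the kernel $(i,\pm)$, and $B=0$ for the interior kernel. Thus
\begin{equation}\label{R}
|\mathcal R-BP_r|+\Big|\mathcal R'-\frac w{\bar w}BP_r\Big|\le\Big(C_*(\tau+\eps)\omega+CR^{-1}\1_{\{|\xi|\ge R/2\}}\Big)H .
\end{equation}

Now write
\[
-\int\bar g_{r+}\partial_\xi K_r\,d\bar X=-\int\bar g_{r+}\mathcal R\,d\bar X+\int\bar g_{r+}\,\partial_{\bar\xi}\Big(\frac{\bar w}wK_r\Big)d\bar X .
\]
The last integral is nonpositive for every $r$, since $g_{r+}$ is nondecreasing in the velocity. Its integral against $\mu$ is therefore at most its integral against $q$. For a.e.\ $r$ it equals
\[
-\int\frac{w(v(\bar x))}{w(\xi)}K_r(X,\bar x,v(\bar x))\,d\bar x .
\]
We treat the $\nu$ term in the same way, using $\mathcal R'$ and the monotonicity of $f_r$. With \eqref{R} this yields
\begin{equation}\label{Idef}
I_{\rm def}\le-\mathcal D+\mathcal B+C_*(\tau+\eps)\mathfrak m([s,t))+CR^{-1}(\mu+\nu)([s,t);R/4\le|\xi|\le6R).
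\end{equation}
Here, with $u=u(x,r)$ and $v=v(\bar x,r)$,
\begin{align*}
\mathcal D&=\int_s^t\!\!\iint K_r(x,u,\bar x,v)\Big(\frac{w(v)}{w(u)}|\nabla S(u)|^2+\frac{w(u)}{w(v)}|\nabla S(v)|^2\Big)dx\,d\bar x\,dr,\\
\mathcal B&=-\int_{[s,t)}\!\int\bar g_{r+}BP_r\,d\bar X\,d\mu+\int_{[s,t)}\!\int f_r\frac w{\bar w}BP_r\,dX\,d\nu .
\end{align*}

\smallskip\noindent\textbf{Step 3: The diffusion.}
Put $\nabla^+=\nabla_x+\nabla_{\bar x}$ and $\mathcal L=\sigma\nabla_x+\bar\sigma\nabla_{\bar x}=\sigma\nabla^++(\bar\sigma-\sigma)\nabla_{\bar x}$. With $\mathcal L^2=\mathcal L\cdot\mathcal L$,
\[
a\Delta_x+\bar a\Delta_{\bar x}=\mathcal L^2-2\sigma\bar\sigma\,\nabla_x\cdot\nabla_{\bar x}.
\]
By \eqref{ibp}, applied in each variable, the mixed derivative contributes to $I_{\rm dif}$ the amount
\[
2\int_s^t\!\!\iint K_r(x,u,\bar x,v)\,\nabla S(u)\cdot\nabla S(v)\,dx\,d\bar x\,dr\le\mathcal D .
\]
By \eqref{marg} we have $\int\mathcal L^2K_r\,d\bar X=a\Delta_x\phi_r$. Hence
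\begin{equation}\label{split}
\iint f_r\bar g_r\,\mathcal L^2K_r=\int f_rg_r\,a\Delta_x\phi_r\,dX+\iint f_r(\bar g_r-g_r)\,\mathcal L^2K_r .
\end{equation}

We estimate the last term. By \eqref{coord1}, the $x$-derivatives of $\phi_r$ and $J$ up to order two are bounded by $C_*$. Also $|\nabla^+(\bar G-G)|\le C_*\tau\eps$, and all second spatial derivatives of $\bar G-G$ are bounded by $C_*\tau$. Therefore
\[
|(\nabla^+)^2K_r|\le C_*(1+\tau/\eps)H,\qquad|\nabla_{\bar x}\nabla^+K_r|\le C_*\eps^{-1}H,\qquad|\nabla_{\bar x}^2K_r|\le C_*\eps^{-2}H,
\]
and so
\begin{equation}\label{L2}
|\mathcal L^2K_r|\le C_*\big((1+\tau/\eps)\,a+\eps^{-2}(\bar\sigma-\sigma)^2\big)H .
\end{equation}
If $|\xi|<\kappa$, then $|\bar\xi|\le2\kappa$ on the support of $H$. This region contributes at most
\[
C_*\eps^{-2}\int_{-2\kappa}^{2\kappa}a\,d\xi=o_\kappa(1).
\]
If $|\xi|\ge\kappa$, then $|\bar\xi-\xi|\le6\eps|\xi|$, and \eqref{HPhi} gives $|\bar\sigma-\sigma|\le C\eps\sigma$. In this region \eqref{L2} becomes $|\mathcal L^2K_r|\le C_*(1+\tau/\eps)aH$. For a.e.\ $r$ we also have there
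\[
|\bar g_r-g_r|\le\1_{\{|\xi-v(\bar x)|\le6\eps|\xi|\}}+|g_r(\bar x,\xi)-g_r(x,\xi)| .
\]
The integral of the first summand against $aH$ is at most $C\eps\sup_{|\xi|\le4R}|\xi|a(\xi)\le C_*\eps$.

For the second summand, let $W=\int_{\{\kappa\le|\xi|\le3R\}}a\,g_r\,d\xi$. The difference $g_r(\bar x,\xi)-g_r(x,\xi)$ has one sign as $\xi$ varies, so its absolute value integrates against $a$ over $\{\kappa\le|\xi|\le3R\}$ to $|W(\bar x)-W(x)|$. The second summand thus contributes at most $C\eps\|\nabla W\|_{L^1}$. The function $W$ is a Lipschitz function of $S(v_{3R})$, and $|\nabla W|\le\sigma(v)|\nabla S(v)|\1_{\{|v|\le3R\}}$. Therefore $\int_s^t\|\nabla W\|_{L^1}dr\le C\mathfrak m([s,t))$. Altogether,
\begin{equation}\label{Idif}
I_{\rm dif}\le\mathcal D+\int_s^t\!\!\int f_rg_r\,a\Delta_x\phi_r\,dX\,dr+C_*(\tau+\eps)\mathfrak m([s,t))+o_\kappa(1).
\end{equation}

\smallskip\noindent\textbf{Step 4: The boundary terms.}
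Consider a kernel $(i,\pm)$. Since $0<\partial_\xi\Theta=\partial_\xi\Pi/w(\Pi)\le2/\kappa$, we have $0\le\pm B\le C/\kappa$. Where $BP_r\ne0$, both $\pm\theta$ and $\pm\bar\theta$ lie in $(0,3]$. Both $x$ and $\bar x$ then lie in $B(x_i,2r_0)\cap\{\dQ\le3\delta\}$. Furthermore, $|\bar Y-Y\mp\eps e_i|\le c_0\eps$. By \eqref{coord1},
\[
|(\bar x-x)-(\bar Y-Y)|\le C_*\tau\eps\le c_0\eps .
\]
Consequently
\begin{equation}\label{shift}
|\bar x-x\mp\eps e_i|\le2c_0\eps .
\end{equation}
Let $F_\eps$ be the compact set $\{x\in Q:c_0\eps\le\dQ(x)\le3\delta\}$.

For the plus sign, the $\mu$ term in $\mathcal B$ is nonpositive. In the $\nu$ term we have $\xi>0$, so \eqref{outside} restricts the integral to $x\in Q$. Then \eqref{cone} and \eqref{shift} force $\bar x\in F_\eps$.

For the minus sign, the $\nu$ term is nonpositive. In the $\mu$ term we have $\bar\xi<0$, so \eqref{outside} restricts the integral to $\bar x\in Q$. Then \eqref{cone} and \eqref{shift} force $x\in F_\eps$. In both cases
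\begin{equation}\label{Bd}
\mathcal B\le C\kappa^{-1}(\mu+\nu)([s,t);x\in F_\eps,\ |\theta(\xi)|\le3).
\end{equation}

\smallskip\noindent\textbf{Step 5: The limits.}
We sum over the kernels, whose number is fixed. For $x$ near $\bar Q$ and $|\theta|>3$, the weights $\phi_r$ add up to $Z_r$. The product $f_rg_r$ vanishes for $x\notin Q$, and the region $|\theta|\le3$ contributes $o_\kappa(1)$. So the terms containing $\Delta_x\phi_r$ in \eqref{Idif} add up to $\int_s^t\!\int f_rg_r\,a\Delta_xZ_r+o_\kappa(1)$. By \eqref{Z}, \eqref{poinc} and $fg\le|\chi^u|+|\chi^v|$,
\[
\int_s^t\!\!\int f_rg_r\,a|\Delta_xZ_r|\,dX\,dr\le CR^{-2}(\mu+\nu)([s,t);R/8\le|\xi|\le R/4).
\]

At the endpoints $r=s,t$, identity \eqref{marg} gives
\[
\Big|\iint f_r\bar g_rK_r-\int f_rg_r\phi_r\Big|\le C\iint|\bar g_r-g_r|H .
\]
The right side tends to zero with $\eps$, uniformly in $\kappa$. Indeed, $|\bar X-X|\le C_*\eps$ on the support of $H$, the marginals of $H$ are bounded, and $g_r$ can be approximated in $L^1_{\rm loc}$ by continuous functions. Thus, as $\kappa\to0$ and then $\eps\to0$, the left sides of \eqref{double} add up to $\int f_rg_rZ_r\big|_{r=s}^{r=t}$.

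Now add \eqref{Idef} and \eqref{Idif}, so that $\mathcal D$ cancels, and sum over a partition of $[0,T]$ of mesh at most $h$. The terms \eqref{Bd} add up to at most $C\lambda_\kappa(F_\eps)$. Since $F_\eps$ is compact, $\limsup_\kappa\lambda_\kappa(F_\eps)\le\lambda(F_\eps)$. Letting $\kappa\to0$ and then $\eps\to0$, and using \eqref{mass}, we find
\[
\int f_Tg_TZ_T-\int f_0g_0Z_0\le C_*\tau(h)+C\lambda(Q\cap\{\dQ\le3\delta\})+\frac CR(\mu+\nu)([0,T];R/8\le|\xi|\le6R).
\]
The first term on the right vanishes as $h\to0$. The second vanishes as $\delta\to0$, because $\lambda$ is finite and the sets decrease to the empty set. The third vanishes as $R\to\infty$, by Definition \ref{d:sol}(iii). This proves \eqref{goal}.

\smallskip\noindent\textbf{Step 6: Continuity in time.}
Taking $v=u$ in \eqref{goal} gives $\int f_t(1-f_t)=0$ for every $t$. By monotonicity in $\xi$, it follows that $f_t=\1_{\{\xi<u(t)\}}$ for a function $u(t)\in L^1(Q)$. For general $v$, \eqref{goal} is now the asserted inequality.

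Fix $t\ge0$, and let $F=f_{t+}-f_t$ and $\mu_t=\mu(\{t\}\times\cdot)$. By \eqref{kin},
\[
\int F\rho\,dX=-\int\partial_\xi\rho\,d\mu_t\qquad\text{for }\rho\in C_c^2(\R^{d+1}\setminus\Gamma).
\]
By Definition \ref{d:sol}(iii), this extends to $\rho$ that are constant in $\xi$ near $\pm\infty$. Taking $\rho=\varphi(x)$ with $\varphi\in C_c^\infty(Q)$ gives $\int F\,d\xi=0$ for a.e.\ $x$. Next take $\rho=\beta(\xi)$, with $\beta$ nondecreasing, zero near the origin and constant near $\pm\infty$. Since $F$ has the sign of $\xi-u(x,t)$,
\[
\int\beta'\,d\mu_t=-\int F\,\big(\beta(\xi)-\beta(u(x,t))\big)\,dX\le0 .
\]
Hence $\mu_t=0$ and $F=0$. So $\mu$ has no atoms in time, and $t\mapsto\chi_t$ is weak-$*$ continuous. Finally, functions $u,\tilde u$ with kinetic functions $\chi,\tilde\chi$ satisfy
\begin{equation}\label{strong}
\|\tilde u-u\|_{L^1(Q)}=\int(\tilde\chi-\chi)(\sgn\xi-2\chi)\,dX .
\end{equation}
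With the tail bound of Proposition \ref{p:apriori}(iii), this turns weak-$*$ continuity into continuity in $L^1(Q)$.
\end{proof}

We now prove the a priori estimates. They will also be applied to the solutions of Proposition \ref{p:smooth}, so we record what is needed of $a$. It must be positive and continuous away from zero, locally integrable, and doubling on $\{|\xi|\ge1\}$, with $\xi a(\xi)\to0$ as $\xi\to0$.

\begin{proposition}\label{p:apriori}
Let $u$ be a solution, let $T>0$, and put $E_t(k)=\int_{\{|\xi|>k\}}|\chi_t|\,dX$. Then:
\begin{itemize}
\item[(i)] $E_t(0)\le\|u_0\|_{L^1(Q)}$ for all $t$;
\item[(ii)] $\mu([0,T];0<|\xi|\le k)\le Ck$ for all $k>0$;
\item[(iii)] $\sup_{t\le T}E_t(k)+k^{-1}\mu([0,T];k\le|\xi|\le2k)\le CE_0(k/C)+Ck^{-2}$ for all $k\ge1$;
\item[(iv)] $\mu$ does not charge $[0,\infty)\times Q\times\{0\}$.
\end{itemize}
The constant is uniform for $u_0$ bounded in $L^1$ and $z$ bounded on $[0,T+1]$. It depends on $a$ only through the doubling constant on $\{|\xi|\ge1\}$ and upper bounds for $\sup_{|\xi|\le L}|\xi|a(\xi)$, $L>0$.
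\end{proposition}

\begin{proof}
Divide $[0,T+1)$ into $N$ intervals on which \eqref{near} holds, and let $s<t$ lie in the closure of one of them. Given $k>0$, take $\beta$ smooth, odd and nondecreasing, with $\beta=0$ on $[0,k/2]$ and $\beta=1$ on $[4k,\infty)$. We arrange that $\beta'\le C/k$, and that $\beta'\ge c/k$ on $[3k/4,5k/2]$.

Test \eqref{kin} with $\beta(\xi)\zeta(\xi/L)$, cut off in $x$ far from $Q$, and use \eqref{ibp}. By Young's inequality, the terms containing $\zeta'$ are bounded by
\[
CL^{-1}\mu([s,t];L/2\le|\xi|\le3L)+CL^{-1}\int_s^t\!\!\int_Qa(u)\1_{\{L/2\le|u|\le3L\}} .
\]
This vanishes as $L\to\infty$, by \eqref{poinc} and Definition \ref{d:sol}(iii). So
\[
\int\chi_t\beta(\Pi_{s,t})-\int\chi_s\beta=-\int_{[s,t)}\beta'(\Pi)\partial_\xi\Pi\,d\mu-\int_s^t\!\!\int_Q\sigma(u)\nabla S(u)\cdot\big(\beta'(\Pi)\nabla_x\Pi\big)\big|_{\xi=u}.
\]
We use $|\sigma\nabla S\cdot\nabla_x\Pi|\le\frac14|\nabla S|^2+a|\nabla_x\Pi|^2$, together with $\mu\ge q$ and \eqref{near}. This gives
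\begin{equation}\label{step}
E_t(6k)+\frac ck\,\mu([s,t);k\le|\xi|\le2k)\le E_s(k/2)+\frac Ck\int_s^t\!\!\int_Qa(u)\min\{u^2,1\}\1_{\{k/4\le|u|\le6k\}} .
\end{equation}
The last term is at most $C\sup_{|\xi|\le6k}|\xi|a(\xi)$. Letting $k\to0$ proves (i).

Let $M(k)=k^{-1}\mu([0,T+1);k\le|\xi|\le2k)$. Summing \eqref{step} over the $N$ intervals shows that $M$ is bounded on each $(0,k_0]$. For $k\ge8$, \eqref{poinc} bounds the last term of \eqref{step} by $Ck^{-2}M(k/8)$, so that
\[
M(k)\le C+Ck^{-2}M(k/8).
\]
Choosing $k_0\ge8$ with $Ck_0^{-2}\le\frac12$, we conclude by induction that $M$ is bounded on $(0,\infty)$. Dyadic summation gives (ii). The last term of \eqref{step} is now at most $Ck^{-2}$ for $k\ge1$, and iterating \eqref{step} at most $N$ times gives (iii).

For (iv), take $0\le\varphi\in C_c^\infty(Q)$ and $\eta\in C_c^\infty(\R)$ with $\eta'(0)=1$. Test \eqref{kin} with $\rho=\varphi(x)\,k\eta(\xi/k)$, on an interval so short that $\rho$ is admissible. By \eqref{near}, the functions $\rho_{s,r}$, $\Delta_x\rho_{s,r}$ and $\partial_\xi\rho_{s,r}$ are bounded uniformly in $k\le1$ and supported in $\{|\xi|\le Ck\}$. Letting $k\to0$ leaves
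\[
\int_{\{s\le r<t,\ \xi=0\}}\varphi(Y)\,\partial_\xi\Pi\,d\mu=0 .
\]
Since $\partial_\xi\Pi\ge\frac34$, a covering argument proves (iv).
\end{proof}

\section{Existence of pathwise kinetic solutions}\label{s:ex}

Let $a^j$ be the continuous function that equals $a$ on $\{1/j\le|\xi|\le j\}$, is affine on $[-1/j,1/j]$, and is constant on each component of $\{|\xi|\ge j\}$. It lies between two positive constants. Since $\xi a(\xi)\to0$ as $\xi\to0$, we have $a^j\to a$ in $L^1_{\rm loc}(\R)$, and the constants in Proposition \ref{p:apriori} are uniform in $j$. The corresponding functions $S^j$ converge locally uniformly to $S$.

\begin{proposition}\label{p:limit}
Let $z^j\to z$, and let $u_0^j\to u_0$ in $L^1(Q)$. Suppose that either each $u^j$ is a solution for $(a,z^j,u_0^j)$, or each $u^j$ is a solution given by Proposition \ref{p:smooth} for $(a^j,z^j,u_0^j)$. Then $u^j$ converges in $C([0,T];L^1(Q))$, for every $T$, to a solution for $(a,z,u_0)$.
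\end{proposition}

\begin{proof}
In the first case we put $S^j=S$. By uniqueness, it suffices to argue along subsequences. As in Step 0, we may assume that the measures $\mu^j$ do not charge $\{\xi=0\}$. By Proposition \ref{p:apriori}(ii), we may assume that they converge vaguely to a measure $\mu$. Since $(u_0^j)$ is uniformly integrable, Proposition \ref{p:apriori}(iii) has two consequences. The functions $u^j(t)$, $t\le T$, are uniformly integrable, and $\mu$ satisfies Definition \ref{d:sol}(iii).

For $\rho\in C_c^\infty(\{\xi\ne0\})$ put $F^j(t)=\int\chi^j_t\,\rho\circ\Psi^j_{0,t}$. By \eqref{kin}, there are $C$ and $L$, depending on $\rho$ and $T$, such that
\begin{equation}\label{BV}
|F^j(t)-F^j(s)|\le C\big(t-s+\mu^j([s,t];|\xi|\le L)\big),\qquad s<t\le T .
\end{equation}
By Helly's theorem, a diagonal argument and the convergence of the flows, we may assume that $\chi_t^j$ has a weak-$*$ limit $\chi_t$ for every $t$.

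The functions $S^j(u^j_L)$ are bounded in $L^2(0,T;H^1_0)$ for each $L$ and $T$. Apply Fatou's lemma to a weighted sum of their squared $H^1_0$ norms over integers $L$. For a.e.\ $t$ we obtain a subsequence, depending on $t$, along which $S^j(u^j_L(t))$ is bounded in $H^1_0$ for every $L$. By Rellich's theorem, the strict monotonicity of $S$ and uniform integrability, a further subsequence of $u^j(t)$ converges in $L^1(Q)$. Thus $\chi_t$ is the kinetic function of some $u(t)\in L^1(Q)$. By \eqref{strong}, the whole sequence $u^j(t)$ then converges to $u(t)$, for a.e.\ $t$.

It follows that $S^j(u^j_L)\rightharpoonup S(u_L)$ in $L^2(0,T;H^1_0)$. Let $\psi\ge0$ be continuous and compactly supported. Then
\[
\sqrt{\psi(t,x,u^j)}\,\nabla S^j(u^j)\rightharpoonup\sqrt{\psi(t,x,u)}\,\nabla S(u)\quad\text{in }L^2 .
\]
Lower semicontinuity of the norm gives $\int\psi\,dq\le\int\psi\,d\mu$, so $\mu\ge q$.

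If $\rho$ is admissible on $[s,t]$ for $z$, its transported supports stay at positive distance from $\Gamma$. So it is admissible for $z^j$ when $j$ is large. We can therefore pass to the limit in \eqref{kin}. We take for $\mathcal N$ the positive times at which $\mu$ has an atom or $u^j(t)$ fails to converge. Hence $u$ is a solution.

By Theorem \ref{t:uniq} and Step 6 of its proof, $u$ has a continuous representative and $\mu$ has no atoms in time. So \eqref{BV} shows that the $F^j$ converge uniformly on $[0,T]$. Consequently, if $t_j\to t$, then $\chi^j_{t_j}$ converges weakly-$*$ to the kinetic function of $u(t)$. By \eqref{strong} and uniform integrability, $u^j(t_j)\to u(t)$ in $L^1(Q)$. This is the asserted uniform convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{t:ex} and \ref{t:cont} and of Corollary \ref{c:rds}}]
Choose smooth $z^j\to z$, and $u_0^j\in L^2(Q)$ converging to $u_0$ in $L^1(Q)$. The second case of Proposition \ref{p:limit} gives Theorem \ref{t:ex}. The first case is Theorem \ref{t:cont}. By Lemma \ref{l:rep}, $u(s+\cdot)$ is a solution with datum $u(s)$ and signal $z_{s+\cdot}$, so uniqueness gives the cocycle identity. Measurability in $\omega$ and continuity in $(t,u_0)$ follow from Theorem \ref{t:cont}.
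\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:sharp}}]
The equation is $\partial_tu=\partial_{xx}u+\dot z$. Let
\[
z_t=\sum_{l\ge1}2^{-l/4}\sin(2^lt).
\]
This scalar path is $\frac14$-H\"older, so its canonical lift is an $\alpha$-H\"older geometric rough path. Normalize $z_0^j=0$. Then $u^j-z^j$ solves the heat equation with zero initial datum and boundary values $-z^j$. By the maximum principle, $u^j$ converges uniformly on bounded time intervals to a bounded function $u$.

For odd $k$, the coefficient $\hat u_k=\int_0^\pi u\sin(kx)\,dx$ solves $d\hat u_k=-k^2\hat u_k\,dt+\frac2k\,dz$. Hence $\hat u_k(t)=p_k(t)-p_k(0)e^{-k^2t}$, where
\[
p_k(t)=\frac2k\sum_{l\ge1}2^{-l/4}\operatorname{Im}\Big(\frac{i2^l}{k^2+i2^l}\,e^{i2^lt}\Big).
\]
Since $|p_k(0)|\le C/k$, the sum $\sum_kk^2\|p_k(0)e^{-k^2t}\|^2_{L^2(0,2\pi)}$ is finite. On the other hand,
\[
\sum_{k\text{ odd}}k^2\|p_k\|_{L^2(0,2\pi)}^2=4\pi\sum_{l\ge1}2^{-l/2}\sum_{k\text{ odd}}\frac{4^l}{k^4+4^l}\ge c\sum_{l\ge1}2^{-l/2}\,2^{l/2}=\infty .
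\]
Thus $u\notin L^2(0,2\pi;H_0^1(Q))$.
\end{proof}

\appendix
\section{Rough path estimates}\label{s:app}

We use the following standard result; see \cite[Section 11.2]{FV}.

\begin{proposition}
Let $V\in C_b^{\gamma+2}$ with $\gamma>1/\alpha$. Then $dX=V(X)\circ dz$ generates a flow of $C^3$ diffeomorphisms. The differences between the identity and the flow maps or their inverses are bounded in $C_b^3$, uniformly on bounded sets of drivers. They depend continuously in $C^3_b$ on the driver, for the $1/\alpha$-variation distance, uniformly on such sets.
\end{proposition}

In particular, $z^j\to z$ implies $\Psi^j_{s,t}-\Psi_{s,t}\to0$ in $C_b^3$, uniformly for $s\le t\le T$. The preservation of measure and of the sign of $\xi$ therefore passes from smooth to rough signals. On an interval of length $h$, the driver has $1/\alpha$-variation $O(h^\alpha)$. Comparison with the constant path gives
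\begin{equation}\label{tau}
\tau(h):=\sup\big\{\|\Psi_{s,t}-\mathrm{id}\|_{C_b^3}:0\le s\le t\le T,\ t-s\le h\big\}\longrightarrow0\quad\text{as }h\to0,
\end{equation}
uniformly for $z$ in bounded sets. Suppose that $t-s\le h$ and $\tau=\tau(h)\le\frac14$. Since $\Pi(x,0)=0$,
\begin{equation}\label{near}
|\Pi-\xi|\le\tfrac14|\xi|,\qquad\tfrac34\le\partial_\xi\Pi\le\tfrac54,\qquad|\nabla_x\Pi|\le\tfrac14\min\{|\xi|,1\}.
\end{equation}

The last lemma says that the flow remains close to the identity in the variables $(x,\theta)$. We use the notation of Steps 0 and 1 in Section \ref{s:uniq}.

\begin{lemma}\label{l:coord}
Let $\tau\le\frac14$ and $0<\kappa\le1\le R$. Let $F$ be a component of $Y-x$, or $\Theta-\theta$, or $J-1$, and let $D$ denote differentiation in $(x,\theta)$. On $\{|\xi|\le8R\}$,
\begin{align}
|F|+|DF|+|D^2F|&\le C_R\tau,\label{coord1}\\
|\partial_\theta F|+|D\partial_\theta F|&\le C_R\tau\,w\omega,\label{coord2}
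\end{align}
with $C_R$ independent of $\kappa$.
\end{lemma}

\begin{proof}
Since $\Pi/\xi=\int_0^1\partial_\xi\Pi(x,y\xi)\,dy$, the function $\ell=\log(\Pi/\xi)$ satisfies $\|\ell\|_{C_b^2}\le C\tau$. Put $p=\tanh\theta=\xi/w$. From $\sinh\Theta=e^\ell\sinh\theta$ we get
\[
J=(1-p^2+e^{2\ell}p^2)^{-1/2},\qquad\Theta-\theta=\int_0^\ell\frac{e^yp}{(1-p^2+e^{2y}p^2)^{1/2}}\,dy .
\]
Thus $J-1$ and $\Theta-\theta$ are smooth functions of $(p,\ell)\in[-1,1]\times\R$. They do not involve $\kappa$, and they vanish at $\ell=0$. In all three cases, therefore, $F=\tilde F(x,\xi,p)$ with $\|\tilde F\|_{C^2_b}\le C\tau$, the variables $x,\xi,p$ being regarded as independent. Now
\[
\partial_\theta F=w\,\partial_\xi\tilde F+(1-p^2)\,\partial_p\tilde F,\qquad w+(1-p^2)=w\omega .
\]
Both estimates follow, since $w\le9R$, $|\partial_\theta w|\le w$ and $|\partial_\theta(1-p^2)|\le2(1-p^2)$.
\end{proof}

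\end{document}
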